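\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\f}{\varphi}
\newcommand{\ddt}{\frac{\d}{\d t}}
\newcommand{\reach}[1]{\overset{#1}{\rightsquigarrow}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Exponential mixing for supercritical wave equations]{Exponential mixing for energy-supercritical wave equations with dissipative damping and degenerate noise}
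\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the stochastic wave equation with nonlinear damping on a bounded domain of dimension at most three, that is, the Langevin equation with infinitely many degrees of freedom. The potential may be non-convex and of any polynomial growth, so the equation may be energy-supercritical. The damping has a linear part and grows at least quadratically. We prove that there is a unique invariant measure and that it attracts solutions exponentially fast. If the damping is a polynomial, four Brownian motions of arbitrary amplitude are enough. The proof combines an exponential Lyapunov function at the level of $H^2\times H^1$ with a hypoellipticity argument that does not differentiate the flow.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the randomly forced wave equation
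\begin{align}\label{eq:wave}
\d u&=v\,\d t,\notag\\
\d v&=\Delta u\,\d t-f(u)\,\d t-g(v)\,\d t+\sum_k h_k\,\d\beta_k(t),
\end{align}
posed with Dirichlet conditions on a smooth bounded domain $\O\subset\R^d$, $d\le3$. Here $u$ is a displacement field and $v$ is its velocity. The term $f(u)$ is a restoring force and $g(v)$ is a nonlinear damping. The $\beta_k$ are independent Brownian motions, acting through fixed spatial profiles $h_k$. With $F'=f$, $G'=g$ and $F(0)=G(0)=0$, system \eqref{eq:wave} is the Langevin equation with potential $U(u)=\int\frac12|\nabla u|^2+F(u)$ and damping potential $\int G(v)$.

Mian and Nguyen \cite{MN} recently studied the same equation in finite dimensions, with non-degenerate noise. For a potential of order $\lambda$ and a damping potential of order $\alpha$, they obtained exponential mixing when $\alpha\le\lambda$ and algebraic mixing when $\alpha>\lambda$. Their method in the second regime comes from the wave equation, for which the known rates under nonlinear damping are algebraic as well. This leaves a basic question: does nonlinear damping slow down the approach to equilibrium in infinite dimensions? We show that it does not. On the contrary, it allows us to treat potentials of any polynomial growth and noises of very small rank.

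In informal terms, the result is the following.

\begin{theorem}\label{thm:meta}
Let $\lambda\ge2$ and $\alpha\ge3$ be arbitrary. Suppose that
\[
f(u)\propto|u|^{\lambda-2}u+\textup{lower order terms},\qquad g(v)\propto v+|v|^{\alpha-2}v .
\]

1. Well-posedness: equation \eqref{eq:wave} has a unique global solution for all data in $\X=(H^2\cap H^1_0)\times(H^1_0\cap L^\alpha)$.

2. Ergodicity and mixing: there is a unique invariant probability measure on $\X$, and the law of every solution converges to it exponentially fast, provided that

\hspace{0.5cm}\textup{(i)} either the $h_k$ span a dense subspace, or

\hspace{0.5cm}\textup{(ii)} $g$ is a polynomial and the $h_k$ form a finite family whose products span a dense subspace. There are such families with $d+1$ elements.
\end{theorem}

The precise versions are Theorems \ref{thm:wp} and \ref{thm:mixing}. For example, let $d=3$ and let $e_1$ be the first Dirichlet eigenfunction. Then
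\[
u_{tt}-\Delta u+u_t+u_t^3+u^p-\gamma u=\sigma e_1(x)\big(\dot\beta_0+x_1\dot\beta_1+x_2\dot\beta_2+x_3\dot\beta_3\big)
\]
is exponentially mixing for every odd $p\ge3$, every $\gamma\in\R$ and every $\sigma\neq0$. This includes the energy-supercritical range $p>5$, as well as double-well potentials with several stable states.

\subsection{Literature background}
In finite dimensions, besides \cite{MN}, Cao \cite{Cao} proved exponential convergence for power-law confinement and friction. For \eqref{eq:wave} with $f=0$, invariant measures were constructed by Barbu, Da Prato and Tubaro \cite{BDT} and by Kim \cite{Kim}, and uniqueness was shown in \cite{BDT}. Nguyen \cite{Ng} proved mixing at every algebraic rate for data in $H^2\times H^1$. His result allows arbitrarily degenerate noise, but has $f=0$ and, when $d=3$, a damping of at most quadratic growth.

More is known when the damping is linear. Martirosyan \cite{Mar} proved exponential mixing in dimension three for subcubic $f$ and non-degenerate white noise. Liu, Wei, Xiang, Zhang and Zhao \cite{LWXZZ} reached the cubic equation, with localized damping and bounded noise. Very recently, Liu and Lu \cite{LL} obtained a spectral gap for the cubic equation with degenerate white noise. This is a hyperbolic counterpart of the parabolic theory of Hairer and Mattingly \cite{HM06,HM08,HM11}.

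We know of no earlier mixing result, at any rate, for a three-dimensional energy-supercritical wave equation without viscosity. With linear damping, even global regularity is unknown in that range. With nonlinear damping, the deterministic equation was studied by Lions and Strauss \cite{LS}. Todorova and Yordanov \cite{TY} later found a monotone quantity of second order, which gives global well-posedness in $H^2\times H^1(\R^3)$ for all defocusing powers once the damping is at least quadratic. Their quantity is our starting point.

\subsection{Methodology of the proofs}
The natural energy is too weak here, so we work with the second-order functional $\|U'(u)\|^2+\la v,U''(u)v\ra$, following \cite{TY}. We add to it the corrector $\int G(v)+\la v,U'(u)\ra$, taken from \cite{BDT,Ng,MN}. Those papers use polynomial functions of their Lyapunov functionals and obtain algebraic rates. We show that the quadratic variation of a suitable \emph{fractional power} of the sum is dominated by its dissipation, so that this power can be exponentiated. The power depends on whether $\alpha\le\lambda$ or $\alpha>\lambda$. The same dissipation also dominates the rate at which two solutions separate. As a result, a weighted distance between two solutions contracts, up to a compact remainder.

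To remove the remainder we use the noise. The idea of cancelling a compact defect by Cameron--Martin shifts, knowing only that the linearized control map has dense range, is due to \cite{KNS} for bounded noise and appears in \cite{LL,LLS} for white noise. We face an additional obstacle. The coefficient $g'(v)$ is not known to be bounded and it multiplies a term of top order. We do not know that the linearized equation has unique solutions, so the usual Jacobian and Malliavin derivative are not available. Instead we prove that \emph{every} finite-energy weak solution of the adjoint equation that is orthogonal to the noise vanishes. By duality this produces smooth approximate solutions of the controlled linearized equation, and the monotonicity of $g$ shows that true difference quotients follow them. The brackets are generated by the damping. We extract them with a low-regularity version of the Wiener polynomial argument of \cite{HM11}.

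Irreducibility follows from a scaling argument in the style of \cite{AS,GHM}, and we conclude as in the weak Harris theorem of \cite{HMS}. Our method needs the linear part of the damping and the restriction $\alpha\ge3$. We make no claim for data of merely finite energy, nor for the singular dampings that are also considered in \cite{MN}.

\subsection{Organization of the paper}
Section \ref{sec:results} contains the hypotheses and the main theorems. Section \ref{sec:wp} proves well-posedness, and Section \ref{sec:lyap} constructs the Lyapunov functions. Section \ref{sec:mixing} treats hypoellipticity and the control problem, and proves mixing. Appendix \ref{app:energy} justifies an energy identity, and Appendix \ref{app:brackets} supplies two lemmas used to compute brackets.

\section{Assumptions and main results}\label{sec:results}

We write $\|\cdot\|_p$ for the norm of $L^p(\O)$, and $\|\cdot\|$, $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2(\O)$. Unmarked integrals are over $\O$, and $\la s\ra=(1+s^2)^{1/2}$. Let $A=-\Delta$ with Dirichlet conditions, and let $\Pi_n$ be the projection onto its first $n$ eigenfunctions. We use the spaces
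\[
\H=H^1_0\times L^2,\qquad \X=(H^2\cap H^1_0)\times(H^1_0\cap L^\alpha),\qquad \C=\{h\in C^2(\overline\O):h|_{\partial\O}=0\},
\]
with $|(u,v)|_\H^2=\|\nabla u\|^2+\|v\|^2$, and we set $\H_n=\Pi_n\H$. Closed balls of $\X$ are compact in $\H$. We write $X_n\rightharpoonup X$ if $X_n$ is bounded in $\X$ and converges to $X$ in $\H$. For bounded sequences it is enough to check convergence in $L^1\times L^1$. Unless stated otherwise, the constants $c,C>0$, and those implied by $\lesssim$ and $\asymp$, depend only on $\O,f,g$ and the $h_k$.

\subsection{Well-posedness}

\begin{assumption}[Potential]\label{as:f}
$f\in C^2(\R)$, $f(0)=0$, and for some $\lambda\ge2$ and $K_1\ge1$,
\[
\frac{\la s\ra^{\lambda-2}}{K_1}-K_1\le f'(s)\le K_1\la s\ra^{\lambda-2},\qquad |f''(s)|\le K_1(1+\la s\ra^{\lambda-3}),\qquad sf(s)\ge-K_1\la s\ra .
\]
\end{assumption}

\begin{assumption}[Damping]\label{as:g}
$g\in C^1(\R)$, $g(0)=0$, and for some $\alpha\ge3$ and $K_2\ge1$,
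\[
K_2^{-1}\la s\ra^{\alpha-2}\le g'(s)\le K_2\la s\ra^{\alpha-2}.
\]
\end{assumption}

\begin{remark}
Assumption \ref{as:f} covers every polynomial of odd degree with positive leading coefficient and no constant term, as well as $f=0$ and $f(u)=\sin u$. No relation between $\lambda$ and $\alpha$ is required.
\end{remark}

We always assume that $h_k\in\C$ and $\sum_k\|h_k\|_\C<\infty$, so that $W=\sum_kh_k\beta_k$ has continuous paths in $\C$. We solve \eqref{eq:wave} path by path. Given $\zeta\in C([0,T];\C)$, a \emph{solution} of
\begin{equation}\label{eq:path}
\partial_tu=v,\qquad \partial_t(v-\zeta)=\Delta u-f(u)-g(v)
\end{equation}
is a pair $(u,v)\in C([0,T];\H)$ which is bounded in $\X$, satisfies \eqref{eq:path} in the sense of distributions, and has
\begin{equation}\label{eq:class}
\int_0^T\!\!\int g(v)^2+g'(v)|\nabla v|^2<\infty .
\end{equation}

\begin{theorem}\label{thm:wp}
Let Assumptions \ref{as:f} and \ref{as:g} hold. For each $X\in\X$ and $\zeta\in C([0,T];\C)$, equation \eqref{eq:path} has a unique solution $S_t(X,\zeta)$ starting from $X$. It is continuous in time with values in $\X$. Its norm in $\X$ and the integral \eqref{eq:class} are bounded on bounded sets of $(X,\zeta)$. If $X_n\rightharpoonup X$ and $\zeta_n\to\zeta$ uniformly, then $S_t(X_n,\zeta_n)\to S_t(X,\zeta)$ in $\H$, uniformly in $t\le T$.
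\end{theorem}

\subsection{Ergodicity and mixing}
By Theorem \ref{thm:wp}, $X_t=S_t(X,W)$ is a Markov process on $\X$. We denote its semigroup by $P_t$. The last hypothesis says that the noise reaches all directions, either directly or through the damping.

\begin{assumption}[Noise]\label{as:h}
One of the following holds.

\textup{(i)} The $h_k$ span a dense subspace of $H^1_0\cap L^\alpha$.

\textup{(ii)} The function $g$ is a polynomial, there are finitely many $h_k$, and the products $h_{k_1}\cdots h_{k_n}$ with $n\in\{1+j(\alpha-2):j\ge0\}$ span a dense subspace of $H^1_0\cap L^\alpha$.
\end{assumption}

\begin{remark}\label{rem:four}
In case (ii), $\alpha$ is an even integer and $\alpha\ge4$. The density condition holds for the $d+1$ profiles $h_0=e_1$ and $h_k=x_ke_1$, $1\le k\le d$, and for any nonzero multiples of them. Indeed, let $\phi\in C_c^\infty(\O)$. Since $e_1>0$ in $\O$,
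\[
\phi=h_0\,\Phi\big(h_0^{\alpha-2},h_0^{\alpha-3}h_1,\dots,h_0^{\alpha-3}h_d\big),\qquad \Phi(y_0,y)=\chi(y_0)\,(\phi/e_1)(y/y_0),
\]
where the smooth cutoff $\chi$ vanishes near $0$ and equals $1$ on $e_1^{\alpha-2}(\operatorname{supp}\phi)$. The function $\Phi$ is smooth on $\R^{d+1}$. Approximating it by polynomials in $C^1_{\rm loc}$ approximates $\phi$ in $C^1(\overline\O)$ by combinations of admissible products.
\end{remark}

\begin{theorem}\label{thm:mixing}
Let Assumptions \ref{as:f}, \ref{as:g} and \ref{as:h} hold. Then $P_t$ has a unique invariant probability measure $\nu$ on $\X$, and $\int\exp(c\|X\|_\X^{4/3})\,\nu(\d X)<\infty$ for some $c>0$. Moreover, there is a function $V:\X\to[1,\infty)$, bounded on bounded sets, such that
\[
\Big|P_t\f(X)-\int\f\,\d\nu\Big|\le Ce^{-ct}V(X),\qquad t\ge0,\quad X\in\X,
\]
for every $\f:\H\to[-1,1]$ that is $1$-Lipschitz for $|\cdot|_\H$.
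\end{theorem}

The function $V$ is given explicitly in \eqref{eq:V}. Assumption \ref{as:h} is used only in Lemmas \ref{lem:hormander} and \ref{lem:control}.

\section{Well-posedness}\label{sec:wp}

We first solve the equation with a truncated force, and then remove the truncation by an a priori estimate. Throughout, $q=v-\zeta$. By \eqref{eq:class}, every solution has $\partial_tq\in L^2_{t,x}$ and $q\in L^{2\alpha-2}_{t,x}$.

\subsection{Local solutions}

\begin{lemma}\label{lem:local}
If $f$ is replaced by a globally Lipschitz function vanishing at $0$, then \eqref{eq:path} has a solution on $[0,T]$ for every initial state in $\X$.
\end{lemma}

\begin{proof}
Consider the Galerkin system
\[
\partial_tu_n=q_n+\Pi_n\zeta,\qquad\partial_tq_n=\Delta u_n-\Pi_n[f(u_n)+g(v_n)],\qquad v_n=q_n+\zeta,
\]
with projected initial data. Since $q_ng(v_n)\ge c|v_n|^\alpha-C_\zeta$, testing with $q_n$ bounds $(u_n,q_n)$ in $L^\infty_t\H$ and $v_n$ in $L^\alpha_{t,x}$. Testing with $Aq_n$ gives
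\[
\ddt\big(\|Au_n\|^2+\|\nabla q_n\|^2\big)+\int g'(v_n)|\nabla q_n|^2\le2\|Au_n\|\|A\zeta\|+C\|\nabla u_n\|\|\nabla q_n\|+\int g'(v_n)|\nabla\zeta|^2 .
\]
So $(u_n,q_n)$ is bounded in $L^\infty_t(H^2\times H^1)$, and $\Phi(v_n)$ is bounded in $L^2_tH^1_0$, where $\Phi(s)=\int_0^s\sqrt{g'}$. By the Aubin--Lions lemma, a subsequence converges in $C([0,T];\H)$ and almost everywhere. The limit solves \eqref{eq:path} and inherits these bounds. For almost every $x$, it solves the scalar equation $\partial_tq+g(q+\zeta)=\Delta u-f(u)$, whose right-hand side is in $L^2_{t,x}$. Multiplying by $|q|^{\alpha-2}q$ and integrating gives $q\in L^\infty_tL^\alpha\cap L^{2\alpha-2}_{t,x}$.
\end{proof}

The next identity is formally obvious. Its proof is deferred to Appendix \ref{app:energy}.

\begin{lemma}\label{lem:identity}
For every solution of \eqref{eq:path}, the function $\|Au\|^2+\|\nabla q\|^2$ is absolutely continuous, and
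\[
\frac12\ddt\big(\|Au\|^2+\|\nabla q\|^2\big)=\la Au,A\zeta\ra-\la\nabla f(u),\nabla q\ra-\int g'(v)\nabla v\cdot\nabla q .
\]
\end{lemma}

\subsection{Global solutions}
Since $\alpha\ge3$, there is $\epsilon_0>0$ with $\epsilon_0s^2\le|g(s)|$ for all $s$. By Assumption \ref{as:f}, we can fix $c_0>0$ so large that $b=f'+c_0$ satisfies
\begin{equation}\label{eq:b}
b\ge1,\qquad b(s)\asymp\la s\ra^{\lambda-2},\qquad|f''|\le\epsilon_0b .
\end{equation}
Write $U'(u)=Au+f(u)$ and $Q(u)=1+\|U'(u)\|^2$. We have
\[
\|U'(u)\|^2=\|Au\|^2+\|f(u)\|^2+2\int f'(u)|\nabla u|^2,\qquad\|\nabla u\|^2\le\la U'(u),u\ra+C(1+\|u\|).
\]
Since $f'$ is bounded below, it follows that
\begin{equation}\label{eq:Q}
Q(u)\asymp1+\|u\|_{H^2}^2+\|u\|_{2\lambda-2}^{2\lambda-2}\gtrsim|U(u)| .
\end{equation}
Also $F(s)\ge-C\la s\ra$, so $U$ is bounded below. Choose $c_1$ with $2c_0U+c_1\ge1$ and define
\begin{equation}\label{eq:E}
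E(u,v)=\|U'(u)\|^2+\|\nabla v\|^2+\int b(u)v^2+2c_0U(u)+c_1\asymp Q(u)+\|\nabla v\|^2+\int b(u)v^2 .
\end{equation}

The dependence on $\zeta$ in the next estimate will matter in the control problem.

\begin{lemma}\label{lem:apriori}
Let $(u,v)$ solve \eqref{eq:path}. Put $\Lambda=1+\sup_t\|\zeta(t)\|_\C$ and $\tilde E=E(u,q)+\|q\|_\alpha^\alpha$. Then
\[
\ddt\tilde E+c\int g'(v)|\nabla q|^2+c\int_{\{|q|>2\Lambda\}}|q|^{2\alpha-2}\le C\Lambda^{\alpha-1}\tilde E .
\]
\end{lemma}

\begin{proof}
Expand $\|U'(u)\|^2$, and use Lemma \ref{lem:identity} for the top-order part of $E$. The other terms are of lower order because $u$ is bounded. We obtain
\begin{equation}\label{eq:dE}
\ddt E(u,q)=2\la U'(u),(A+b(u))\zeta\ra+\int\Big[-2g'(v)\nabla v\cdot\nabla q-2b(u)qg(v)+f''(u)vq^2\Big].
\end{equation}
In addition,
\[
\ddt\|q\|_\alpha^\alpha=-\alpha\int|q|^{\alpha-2}q\,(U'(u)+g(v)).
\]
The first term in \eqref{eq:dE} is at most $C\Lambda\tilde E$, by \eqref{eq:Q}. We bound the sum of the two integrands pointwise.

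Where $|q|\le2\Lambda$, we have $|v|\le3\Lambda$. The sum is then at most
\[
-2g'(v)|\nabla q|^2+C\Lambda^{\alpha-1}\big(|\nabla q|+b(u)(1+q^2)+|U'(u)|+|q|^{\alpha-1}\big).
\]

Where $|q|>2\Lambda$, the numbers $v$ and $q$ have the same sign and $|q|/2\le|v|\le2|q|$. By \eqref{eq:b}, $|f''(u)v|q^2\le2b(u)qg(v)$. Young's inequality then bounds the sum by
\[
-g'(v)|\nabla q|^2+C|q|^\alpha+C|U'(u)|^2-c|q|^{2\alpha-2}.
\]
Integrating over $\O$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Apply Lemma \ref{lem:local} to a Lipschitz function that equals $f$ on $[-n,n]$. As long as $\|u\|_\infty\le n$, the resulting pair solves \eqref{eq:path}, and Lemma \ref{lem:apriori} bounds $\|u\|_\infty\lesssim\tilde E^{1/2}$ independently of $n$. For large $n$ the truncation is therefore never active. This gives existence and the stated bounds. Continuity in $\X$ follows from weak continuity and the continuity of $\|Au\|^2+\|\nabla q\|^2$ and $\|q\|_\alpha$.

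Take two solutions, driven by $\zeta$ and $\hat\zeta$. Monotonicity of $g$ gives
\[
\la g(v)-g(\hat v),q-\hat q\ra\ge-\|g(v)-g(\hat v)\|_1\|\zeta-\hat\zeta\|_\infty .
\]
Hence $y=|(u-\hat u,q-\hat q)|_\H^2$ satisfies $y'\le C(y+\|\zeta-\hat\zeta\|_\C)$, where $C$ depends on bounds for the two solutions in $\X$ and for the two paths. Uniqueness and continuous dependence follow.
\end{proof}

\section{Lyapunov functions for ergodicity}\label{sec:lyap}

We treat one solution in Section \ref{sec:one} and a pair of solutions in Section \ref{sec:two}. For a functional $\Phi$, we write $L\Phi$ for the drift of $\Phi(X_t)$ and $\Gamma(\Phi)$ for the density of its quadratic variation.

\subsection{One solution}\label{sec:one}

We begin by explaining the construction. The drift of $E$ dissipates only the velocity. To dissipate the force as well, we use
\[
\Psi(u,v)=\int G(v)+\la v,U'(u)\ra,
\]
whose drift contains $-\|z\|^2$, where $z=U'(u)+g(v)$. The difficulty is that the noise enters $E$ with the large factor $b(u)$. When $\alpha>\lambda$, the dissipation turns out to control a high power of $\int b(u)$, and $E$ can be exponentiated as it is. When $\alpha\le\lambda$, the dissipation controls $E$ itself, and we can afford to pass to a fractional power first.

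It\^o's formula gives
\begin{align*}
LE&=-2\int g'(v)|\nabla v|^2-2\int b(u)vg(v)+\int f''(u)v^3+\sum_k\Big(\|\nabla h_k\|^2+\int b(u)h_k^2\Big),\\
L\Psi&=-\|z\|^2+\|\nabla v\|^2+\int f'(u)v^2+\frac12\sum_k\int g'(v)h_k^2 .
\end{align*}
The martingale parts are $2\sum_k\la v,(A+b(u))h_k\ra\,\d\beta_k$ and $\sum_k\la z,h_k\ra\,\d\beta_k$, respectively. To justify this for $E$, write $v=q+W$ and use \eqref{eq:dE} for $E(u,q)$. The remaining terms, $\la 2q+W,(A+b(u))W\ra$, are covered by the classical formula. For $\int G(v)$, apply It\^o's formula at fixed $x$ and integrate, using $z,g(v)\in L^2_{t,x}$. For $\la v,Au\ra$, insert $e^{-\epsilon A}$ and let $\epsilon\to0$.

Define
\[
Y=E+\epsilon_1\Psi,\qquad I=\int b(u),\qquad D=1+\int g'(v)|\nabla v|^2+\int b(u)vg(v)+\|z\|^2 .
\]
Along solutions, $D$ is locally integrable in time. By \eqref{eq:b}, $|f''(u)v^3|\le b(u)vg(v)$. Also $vg(v)\asymp v^2+|v|^\alpha$. We may therefore fix $\epsilon_1>0$ so small that $Y\asymp E+\|v\|_\alpha^\alpha$ and
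\begin{equation}\label{eq:LY}
LY\le-cD+CI,\qquad\Gamma(Y)\lesssim D+\Big(\int b(u)|v|\Big)^2\lesssim D+I^{2-2/\alpha}D^{2/\alpha}.
\end{equation}

\begin{lemma}\label{lem:elliptic}
Let $\sigma=\frac{\lambda-2}{\lambda+2}\in[0,1)$. At every state in $\X$,
\[
\|v\|_{3\alpha}^\alpha\lesssim D,\qquad\|b(u)\|_\infty\lesssim Y^{2\sigma},\qquad Y\lesssim D^2 .
\]
Moreover, the following hold.
\begin{itemize}
\item[\textup{(i)}] If $\alpha\le\lambda$, then $Y\lesssim D$.
\item[\textup{(ii)}] If $\alpha>\lambda$, then $I^{(2\alpha-2)/(\alpha-2)}\lesssim D$.
\end{itemize}
\end{lemma}

\begin{proof}
The first bound is the embedding $H^1_0\subset L^6$ applied to $|v|^{\alpha/2}$. For the second, let $M=\|u\|_\infty$. Since $H^2\subset C^{1/2}$, we have $|u|\ge M/2$ on a ball of radius $cM^2/Y\lesssim1$. Hence $M^{2\lambda-2}(M^2/Y)^3\lesssim Y$ by \eqref{eq:Q}, that is, $M\lesssim Y^{2/(\lambda+2)}$.

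From now on we may assume $D<\infty$. Note that $Y\lesssim Q+D$. The first bound gives $\|g(v)\|\lesssim D^{1-1/\alpha}$, so $Q\lesssim1+\|z\|^2+\|g(v)\|^2\lesssim D^2$. This proves the third bound.

(i) We must show $Q\lesssim D$. Start from
\begin{equation}\label{eq:force}
\|U'(u)\|^2=\la z,U'(u)\ra-\int g'(v)\nabla v\cdot\nabla u-\int g(v)f(u).
\end{equation}
We have $\|\la v\ra\|_{2\alpha-2}^{2\alpha-2}\lesssim1+\|g(v)\|^2\lesssim Q+D$. Since $\alpha\le\lambda$, \eqref{eq:Q} gives $\|u\|_{2\alpha-2}\lesssim Q^{1/(2\alpha-2)}$. Let $\frac2r=\frac12+\frac1{2\alpha-2}$. By the H\"older and Gagliardo--Nirenberg inequalities,
\[
\int g'(v)|\nabla u|^2\lesssim\|\la v\ra\|_{2\alpha-2}^{\alpha-2}\|\nabla u\|_r^2\lesssim\|\la v\ra\|_{2\alpha-2}^{\alpha-2}\|u\|_{H^2}\|u\|_{2\alpha-2}\lesssim Q+D .
\]
Next, $\int b(u)\la u\ra^\alpha\lesssim Q$, again because $\alpha\le\lambda$. Hence
\[
\int|g(v)f(u)|\lesssim\int b(u)\la u\ra\big(|v|+|v|^{\alpha-1}\big)\lesssim D^{1/2}Q^{1/2}+D^{1-1/\alpha}Q^{1/\alpha}.
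\]
So \eqref{eq:force} gives $Q\lesssim D^{1/2}(Q+D)^{1/2}+D^{1-1/\alpha}Q^{1/\alpha}$, and therefore $Q\lesssim D$.

(ii) If $\lambda=2$, then $I$ is bounded and there is nothing to prove. Otherwise set
\[
k=\lambda-2+\frac{\lambda-1}{\alpha-1},\qquad r=\lambda-1+k,\qquad J=\int\la u\ra^r .
\]
Then $2k\le r$ and $\alpha k-(\alpha-1)(\lambda-2)=r$. Test the identity $Au+f(u)=z-g(v)$ with the increasing function $u\la u\ra^{k-1}$ of $u$. The term with $A$ is nonnegative, so
\[
J\lesssim1+\int\la u\ra^k\big(|z|+1+|v|^{\alpha-1}\big)\lesssim D^{1/2}J^{1/2}+D^{1-1/\alpha}J^{1/\alpha}.
\]
Thus $J\lesssim D$. Finally, $\frac{\lambda-2}{\alpha-2}\le\frac{\lambda-1}{\alpha-1}\le1$ implies $(\lambda-2)\frac{2\alpha-2}{\alpha-2}\le r$. The claim follows from H\"older's inequality.
\end{proof}

Now define
\[
(\kappa,\mu)=\begin{cases}\big(\frac{\alpha-1}{\alpha},\frac{\alpha}{\alpha-1}\big),&\alpha\le\lambda,\\[1mm](1,2),&\alpha>\lambda,\end{cases}
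\qquad R=Y^{\kappa-1}D .
\]
Lemma \ref{lem:elliptic} and $\alpha\ge3$ give, in both cases,
\begin{equation}\label{eq:R}
D\lesssim R^{1/\kappa},\qquad Y\lesssim R^\mu,\qquad\frac1\kappa+\mu\le\alpha,\qquad\kappa\ge1-\frac1\alpha .
\end{equation}
Our Lyapunov function is
\begin{equation}\label{eq:V}
V=\exp(\theta Y^\kappa),
\end{equation}
where the small constant $\theta>0$ will be fixed in Lemma \ref{lem:two}.

\begin{lemma}\label{lem:lyap}
We have $L(Y^\kappa)\le-cR+C$ and $\Gamma(Y^\kappa)\le CR$. For every sufficiently small $\theta$,
\begin{equation}\label{eq:PV}
P_tV\le e^{-t}V+C_\theta,\qquad t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
If $\alpha\le\lambda$, then $I\lesssim Y^{1/2}\lesssim D^{1/2}$ by \eqref{eq:Q} and Lemma \ref{lem:elliptic}(i). Consequently
\[
I^{2-2/\alpha}D^{2/\alpha}\lesssim Y^{1/\alpha}Y^{1-2/\alpha}D^{2/\alpha}\lesssim Y^{1-\kappa}D .
\]
If $\alpha>\lambda$, Lemma \ref{lem:elliptic}(ii) gives $I\lesssim D^{1/2}$ and $I^{2-2/\alpha}D^{2/\alpha}\lesssim D$. In both cases \eqref{eq:LY} becomes
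\[
LY\le-cD+C,\qquad\Gamma(Y)\lesssim Y^{1-\kappa}D .
\]
The first two claims follow because $y\mapsto y^\kappa$ is concave. For small $\theta$ we get $LV\le\theta(C-cR)V$. Since $R\gtrsim Y^{1/\mu}$, this yields $LV\le-V+C_\theta$. Localization and Fatou's lemma give \eqref{eq:PV}.
\end{proof}

\subsection{Two solutions}\label{sec:two}
Let $X=(u,v)$ and $\hat X=(\hat u,\hat v)$. Put $\varepsilon=1/(3K_2)$ and
\[
w=u-\hat u,\qquad p=v-\hat v+\varepsilon w,\qquad\bar b=\int_0^1b(\hat u+sw)\,\d s .
\]
We measure the separation of $X$ and $\hat X$ by
\[
N^2=\|p\|^2+\|\nabla w\|^2+\int\bar b\,w^2,\qquad\dd(X,\hat X)=N\,V(X)V(\hat X).
\]
Then $\|w\|\le N\le\dd$ and $|X-\hat X|_\H\lesssim N$. On a bounded set $B\subset\X$, we also have $\dd\le C_B|X-\hat X|_\H$.

\begin{lemma}\label{lem:two}
There are $\theta,\tau,\rho_0\in(0,1)$ and $C>0$ such that \eqref{eq:PV} holds and, for two solutions driven by the same noise,
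\begin{align}
\E\,\dd(X_t,\hat X_t)^2&\le C\,\dd(X,\hat X)^2,\qquad0\le t\le1,\label{eq:d2}\\
\E\,\dd(X_\tau,\hat X_\tau)&\le\rho_0\,\dd(X,\hat X)+C\|u-\hat u\|.\label{eq:d1}
\end{align}
\end{lemma}

\begin{proof}
The difference solves $w_{tt}+Aw+aw_t+\bar bw=c_0w$, where $a=\int_0^1g'(\hat v+s(v-\hat v))\,\d s\ge3\varepsilon$. Therefore
\begin{align*}
\frac12\ddt N^2&=-\int(a-\varepsilon)(p^2-\varepsilon pw)-\varepsilon\Big(\|\nabla w\|^2+\int\bar bw^2\Big)+c_0\la p,w\ra+\frac12\int\partial_t\bar b\,w^2\\
&\le-\varepsilon N^2+c_0N\|w\|+C\int aw^2+C\int(|v|+|\hat v|)\bar bw^2,
\end{align*}
where we used \eqref{eq:b}. Let $\bar R,\bar D,\bar Y$ be the sums of the values of $R,D,Y$ at the two solutions, and let $\eta>0$ be small. By Lemma \ref{lem:elliptic},
\[
\int aw^2\le\|a\|_3\|w\|\|w\|_6\lesssim\bar D^{1-2/\alpha}N^{2-\eta}\|w\|^\eta .
\]
With $\vartheta=1/(2\alpha)$, H\"older's inequality and the bound $\int\bar bw^2\le\|\bar b\|_\infty\|w\|^2$ give
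\begin{align*}
\int(|v|+|\hat v|)\bar bw^2&\le\big\||v|+|\hat v|\big\|_{3\alpha}\|\bar b\|_\infty^\vartheta\Big(\int\bar bw^2\Big)^{1-\vartheta}\|w\|_6^{2\vartheta}\\
&\lesssim\bar D^{1/\alpha}\bar Y^{\sigma/\alpha+\sigma\eta}N^{2-\eta}\|w\|^\eta .
\end{align*}
By \eqref{eq:R}, $(1-2/\alpha)/\kappa<1$ and $(1/\kappa+\sigma\mu)/\alpha<1$. So, for $\eta$ small enough, both right-hand sides are at most $C(\bar RN^2)^{1-\eta}(N\|w\|)^\eta$. Young's inequality now gives, for every $\delta>0$,
\begin{equation}\label{eq:N}
\ddt N\le(-\varepsilon+\delta\bar R)N+C_\delta\|w\| .
\end{equation}
(If $N$ reaches zero, it stays there by uniqueness.)

Let $\bar V=V(X_t)V(\hat X_t)$. By Lemma \ref{lem:lyap}, there are $c_2,C_2>0$ such that, for all small $\theta$ and $j=1,2$, the drift of $\bar V^j$ is at most $j\theta(C_2-c_2\bar R)\bar V^j$. Fix such a $\theta$ with $\theta C_2\le\varepsilon/2$, and take $\delta=\theta c_2/2$ in \eqref{eq:N}. The drift of $\dd^j$ is then at most
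\[
j\dd^{j-1}\Big(-\frac\varepsilon2\dd-\delta\bar RN\bar V+C_\delta\|w\|\bar V\Big)\le j\dd^{j-1}\Big(-\frac\varepsilon2\dd+C\|w\|\Big).
\]
Indeed, if $\delta\bar R\ge C_\delta$, the last term on the left is absorbed. Otherwise $\bar V$ is bounded, by \eqref{eq:R}.

Since $\|w\|\le\dd$, the case $j=2$ gives \eqref{eq:d2}. Since $\|w_t\|\lesssim\dd$, we deduce $\E\|w(t)\|\le\|w(0)\|+Ct\,\dd(X,\hat X)$ for $t\le1$. The case $j=1$ then gives
\[
\E\,\dd(X_\tau,\hat X_\tau)\le\big(e^{-\varepsilon\tau/2}+C\tau^2\big)\dd(X,\hat X)+C\tau\|w(0)\| .
\]
This is \eqref{eq:d1} once $\tau$ is small.
\end{proof}

\section{Ergodicity and Mixing}\label{sec:mixing}

From now on $\theta$ and $\tau$ are fixed. For $\f:\X\to\R$ and $X,\hat X\in\X$, set
\[
[\f]=\sup_{X\ne\hat X}\frac{|\f(X)-\f(\hat X)|}{\dd(X,\hat X)},\qquad\varrho(X,\hat X)=\sup_{[\f]\le1}\big(\f(X)-\f(\hat X)\big).
\]
Then $\varrho$ is a metric with $|X-\hat X|_\H\lesssim\varrho\le\dd$, and $[\f]$ is the Lipschitz constant of $\f$ for $\varrho$. In particular, $X_n\rightharpoonup X$ implies $\varrho(X_n,X)\to0$. By \eqref{eq:d2},
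\begin{equation}\label{eq:feller}
[P_t\f]\le C[\f],\qquad0\le t\le1 .
\end{equation}
Let $\mathfrak L$ be the space of finite sums $\ell(t)=\sum_k\ell_k(t)h_k$ with smooth $\ell_k$ and $\ell_k(0)=0$. These are Cameron--Martin directions for $W$.

We first prove a gradient estimate, then solve the control problem, and finally combine the two.

\subsection{Hypoellipticity}
The following lemma plays the role of H\"ormander's condition. We call a path $\zeta\in C([0,\tau];\C)$ \emph{good} if it has the property stated in it.

\begin{lemma}\label{lem:hormander}
Almost every path $\zeta$ of $W$ has the following property. Let $X\in\X$, $(u,v)=S(X,\zeta)$ and $a_0=g'(v)$. Suppose that $(\chi,\psi)\in L^\infty(0,\tau;\H)$ satisfies $\sqrt{a_0}\,\psi\in L^2_{t,x}$ and solves
\begin{equation}\label{eq:adjoint}
\partial_t\chi=\psi+A^{-1}(f'(u)\psi),\qquad\partial_t\psi=-A\chi+a_0\psi
\end{equation}
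weakly, with test functions in the domain of $A$. If $\la h_k,\psi(t)\ra=0$ for all $k$ and almost all $t$, then $\chi=\psi=0$.
\end{lemma}

\begin{proof}
It suffices to show $\psi=0$, for then $A\chi=0$. Under Assumption \ref{as:h}(i) this is immediate. Under (ii), let $\zeta=\sum_kh_k\beta_k$, with $\beta$ in the set of full measure given by Lemma \ref{lem:wiener}. Suppose that $\phi\in\C$ satisfies $\la\phi,\psi\ra=0$ almost everywhere. Differentiating in time gives
\[
-\la A\phi,\chi(t)\ra+\Big\la g'\Big(q(t)+\sum_kh_k\beta_k(t)\Big)\phi,\psi(t)\Big\ra=0\qquad\text{for a.e. }t .
\]
The left-hand side is a polynomial of degree $\alpha-2$ in $\beta(t)$. Its coefficients are linear combinations of the Lipschitz function $\la A\phi,\chi\ra$ and of functions $\la q^j\tilde\phi,\psi\ra$ with $0\le j\le\alpha-2$ and $\tilde\phi\in\C$. By Lemma \ref{lem:time}, they are regular enough for Lemma \ref{lem:wiener} to apply. So the coefficients of top degree vanish:
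\[
\la h_{k_1}\cdots h_{k_{\alpha-2}}\phi,\psi(t)\ra=0\qquad\text{for a.e. }t .
\]
Starting from $\phi=h_k$ and iterating, we find that $\psi(t)$ is orthogonal to all the products in Assumption \ref{as:h}(ii). Hence $\psi=0$.
\end{proof}

\begin{lemma}\label{lem:low}
Let $B$ be a closed ball of $\X$, $n\ge1$ and $\epsilon>0$. There are $r_0,C>0$ such that
\[
|P_\tau\f(X+r\xi)-P_\tau\f(X)|\le r\big(\epsilon[\f]+C\|\f\|_\infty\big)
\]
for all $X\in B$, all $\xi$ in the unit sphere $\Sigma$ of $\H_n$, all $0<r\le r_0$, and all bounded $\f$ with $[\f]<\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: smooth approximate solutions.} Fix $X_0\in B$, $\xi_0\in\Sigma$ and a good path $\zeta_0$. Let $(u,v)=S(X_0,\zeta_0)$ and $a_0=g'(v)$. By \eqref{eq:class}, $a_0\in L^2_{t,x}$. For $y=(y_1,y_2)$, define
\[
\L_0y=\big(\partial_ty_1-y_2,\ \partial_ty_2+Ay_1+a_0y_2+f'(u)y_1\big).
\]
Let $\mathcal M$ be the space of sums $\mathcal E+(0,e)$, normed by the infimum of
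\[
\|\mathcal E\|_{L^1(0,\tau;\H)}+\|e/\sqrt{a_0}\|_{L^2_{t,x}}
\]
over all such decompositions. Consider the elements $\L_0y-(0,\partial_t\ell)$, where $\ell\in\mathfrak L$ and $y\in C_c^\infty((0,\tau);\H_j)$ for some $j$. We claim that they are dense in $\mathcal M$.

Take a continuous functional on $\mathcal M$. On $L^1(0,\tau;\H)$ it is represented by some $(\chi,\psi)\in L^\infty(0,\tau;\H)$. Continuity on the second summand forces $\sqrt{a_0}\psi\in L^2_{t,x}$, and $(\chi,\psi)$ represents it there too. If it vanishes on all $\L_0y$, then \eqref{eq:adjoint} holds. If it also vanishes on all $(0,\partial_t\ell)$, then $\la h_k,\psi\ra=0$, so it is zero by Lemma \ref{lem:hormander}. The claim follows from the Hahn--Banach theorem.

Take a smooth $\H_n$-valued path $y^1$ with $y^1(0)=\xi_0$ and $y^1(\tau)=0$, and approximate $-\L_0y^1$ using the claim. For any $\delta>0$ we obtain $\ell\in\mathfrak L$ and a smooth path $y$ with values in some $\H_j$, such that $y(0)=\xi_0$, $y(\tau)=0$ and
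\[
\L_0y-(0,\partial_t\ell)=\mathcal E+(0,e),\qquad\|\mathcal E\|_{L^1\H}+\|e/\sqrt{a_0}\|_{L^2_{t,x}}\le\delta .
\]
This identity also shows that $e\in L^1_tL^2_x$.

\emph{Step 2: difference quotients.} For $X\in B$, $\xi\in\Sigma$, a path $\zeta$ and $r>0$, let
\[
(u^r,v^r)=S(X+r\xi,\zeta+r\ell),\qquad(u^0,v^0)=S(X,\zeta).
\]
Let $a$ be the average of $g'$ over the segment $[v^0,v^r]$, and $m$ the average of $f'$ over $[u^0,u^r]$. Define $\L$ as $\L_0$, with $a,m$ in place of $a_0,f'(u)$. Then $\Theta=r^{-1}(u^r-u^0,v^r-v^0)-y$ solves
\[
\L\Theta=-\mathcal E-(0,e)-(\L-\L_0)y,\qquad\Theta(0)=\xi-\xi_0 .
\]
Let $(X,\xi,\zeta,r)\to(X_0,\xi_0,\zeta_0,0)$, where $B$ carries the metric of $\H$. By Theorem \ref{thm:wp}, both solutions eventually stay in a bounded subset of $\X$ that depends only on $B$ and $\zeta_0$. Moreover, $a\to a_0$ and $m\to f'(u)$ in measure. The function $m$ is bounded, and $a$ is bounded in $L^{(2\alpha-2)/(\alpha-2)}_{t,x}$. So both convergences hold in $L^2_{t,x}$. Consequently $(\L-\L_0)y$ and $(0,e\mathbf 1_{\{a<a_0/2\}})$ tend to zero in $L^1\H$. The rest of $e$ is absorbed by the damping:
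\[
|\la e\mathbf 1_{\{a\ge a_0/2\}},\Theta_2\ra|\le\int a\Theta_2^2+\frac12\int\frac{e^2}{a_0}.
\]
The function $\Theta$ is regular enough for the energy estimate in $\H$, which gives $\limsup|\Theta(\tau)|_\H\le C\delta$. Here $C$ depends only on $B$ and $\zeta_0$. Recall that $y(\tau)=0$. Choosing $\delta$ small, we conclude that for any prescribed $\epsilon'>0$ there is $\ell\in\mathfrak L$ such that
\begin{equation}\label{eq:shift}
\dd\big(S_\tau(X+r\xi,\zeta+r\ell),S_\tau(X,\zeta)\big)\le\epsilon'r
\end{equation}
for all $(X,\xi,\zeta)$ in a neighborhood of $(X_0,\xi_0,\zeta_0)$ and all small $r$.

\emph{Step 3: shifting the noise.} Choose a compact set $\mathcal K$ of good paths with $\P(W\notin\mathcal K)\le\epsilon'^2$. Cover the compact set $B\times\Sigma\times\mathcal K$ by finitely many of the above neighborhoods, with shifts $\ell^1,\dots,\ell^J$. Take Lipschitz functions $\pi_1,\dots,\pi_J\ge0$ on $B\times\Sigma\times C([0,\tau];\C)$, supported in these neighborhoods, whose sum is at most $1$ and equals $1$ on the compact set. Put $\pi_0=1-\sum_{j\ge1}\pi_j$ and $\ell^0=0$.

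Fix $X$ and $\xi$, and abbreviate $\pi_j(\zeta)=\pi_j(X,\xi,\zeta)$ and $\Phi(\zeta)=\f(S_\tau(X+r\xi,\zeta))$. By the Cameron--Martin theorem, there are densities $Z_j$ with $\E|Z_j-1|\le Cr$ such that
\[
P_\tau\f(X+r\xi)=\sum_{j\ge0}\E\big[\pi_j(W)\Phi(W)\big]=\sum_{j\ge0}\E\big[Z_j\,\pi_j(W+r\ell^j)\Phi(W+r\ell^j)\big].
\]
Replacing $Z_j\pi_j(W+r\ell^j)$ by $\pi_j(W)$ changes the last sum by at most $Cr\|\f\|_\infty$. It remains to bound
\[
\sum_{j\ge0}\E\Big[\pi_j(W)\big|\Phi(W+r\ell^j)-\f(S_\tau(X,W))\big|\Big].
\]
By \eqref{eq:shift}, the terms with $j\ge1$ add up to at most $\epsilon'r[\f]$. Since $\pi_0$ vanishes on $\mathcal K$, the Cauchy--Schwarz inequality and \eqref{eq:d2} bound the term $j=0$ by $C_{B,n}\epsilon'r[\f]$. Taking $\epsilon'=\epsilon/(1+C_{B,n})$ completes the proof.
\end{proof}

Together with Lemma \ref{lem:two}, this gives a gradient estimate in all directions.

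\begin{lemma}\label{lem:gradient}
There are $\rho<1$ and $C>0$ such that $[P_\tau\f]\le\rho[\f]+C\|\f\|_\infty$ for all bounded $\f$.
\end{lemma}

\begin{proof}
By \eqref{eq:d1}, there is $C_3$ such that
\begin{equation}\label{eq:pair}
|P_\tau\f(X)-P_\tau\f(\hat X)|\le[\f]\big(\rho_0\dd(X,\hat X)+C_3\|u-\hat u\|\big).
\end{equation}
Let $\epsilon=(1-\rho_0)/4$ and $\rho=\rho_0+3\epsilon$. If $C_3\|u-\hat u\|\le\epsilon\,\dd(X,\hat X)$, we are done. Otherwise $V(X)V(\hat X)\le C_3/\epsilon$, so both points lie in a fixed ball. Let $B$ be the concentric closed ball whose radius is larger by one. If $|X-\hat X|_\H\ge\delta$, the left-hand side of \eqref{eq:pair} is at most $C_\delta\|\f\|_\infty\dd(X,\hat X)$. So it suffices to treat $|X-\hat X|_\H<\delta$, for a $\delta$ of our choice.

Let $X^\flat=(u^\flat,v^\flat)=\hat X+\Pi_n(X-\hat X)$, so that $X-X^\flat=(1-\Pi_n)(X-\hat X)$. The projection $1-\Pi_n$ does not increase $\|p\|$ or $\|\nabla w\|$. Moreover, $\|(1-\Pi_n)w\|\le\gamma_n\|\nabla w\|$ with $\gamma_n\to0$. On $B$, the coefficient $\bar b$ is bounded and $V$ is Lipschitz for the norm of $\X$. Finally, $\|X^\flat-\hat X\|_\X\le C_n\delta$. Choosing first $n$ large and then $\delta$ small, we get $X^\flat\in B$ and
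\[
\dd(X,X^\flat)\le(1+\epsilon)\dd(X,\hat X),\qquad C_3\|u-u^\flat\|\le\epsilon\,\dd(X,\hat X).
\]
Thus \eqref{eq:pair} gives
\[
|P_\tau\f(X)-P_\tau\f(X^\flat)|\le(\rho_0+2\epsilon)[\f]\,\dd(X,\hat X).
\]
Since $X^\flat-\hat X\in\H_n$, Lemma \ref{lem:low} gives, after decreasing $\delta$ if necessary,
\[
|P_\tau\f(X^\flat)-P_\tau\f(\hat X)|\le\big(\epsilon[\f]+C\|\f\|_\infty\big)\dd(X,\hat X).
\]
Adding the two bounds proves the lemma.
\end{proof}

\subsection{The control problem}

\begin{lemma}\label{lem:control}
For every closed ball $B\subset\X$ and every $\epsilon>0$,
\[
\inf_{X\in B}\P\big(\varrho(X_\tau,0)<\epsilon\big)>0 .
\]
\end{lemma}

\begin{proof}
Write $X\reach t\hat X$ if, for every $\delta>0$, there is $s\in[0,t+\delta]$ with $\P(\varrho(X_s,\hat X)<\delta)>0$, where the process starts from $X$. This relation has three properties.

(a) $X\reach tS_t(X,\ell)$ for $\ell\in\mathfrak L$. This follows from Theorem \ref{thm:wp}, since $\ell$ lies in the support of the law of $W$.

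(b) If $X\reach{t_n}X_n$, $t_n\to t$ and $X_n\rightharpoonup\hat X$, then $X\reach t\hat X$. This is clear from the definition.

(c) If $X\reach t\hat X$ and $\hat X\reach{t'}X'$, then $X\reach{t+t'}X'$. Indeed, let $\f=(\delta-\varrho(\cdot,X'))_+$. If $P_s\f(\hat X)>0$, then by \eqref{eq:feller} $P_s\f>0$ on a $\varrho$-ball around $\hat X$, and the Markov property applies.

\emph{Step 1: changing the velocity.} Let $\mathcal S$ be the set of $\phi\in H^1_0\cap L^\alpha$ such that $X\reach0X+(0,r\phi)$ for all $X\in\X$ and $r\in\R$. By (b) and (c), $\mathcal S$ is a closed subspace. We show that it is the whole space. Write $X=(u_0,v_0)$.

Apply (a) on $[0,1/n]$ with $\ell(t)=ntrh_k$. By Lemma \ref{lem:apriori}, $(u,q)$ is bounded in $\X$ uniformly in $n$. By \eqref{eq:path}, it moves by $O(1/n)$ in $L^1\times L^1$. So (b) gives $h_k\in\mathcal S$, which settles case (i) of Assumption \ref{as:h}.

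In case (ii), let $\phi\in\mathcal S\cap\C$. Add $n\phi$ to the velocity, follow the unforced equation for a time $t_n=n^{1-\alpha}$, and subtract $n\phi$. By (a) and (c), $X\reach{t_n}(u(t_n),q(t_n))$, where $q=v-n\phi$. The unforced equation is \eqref{eq:path} with the constant path $\zeta=n\phi$. For this path $\Lambda^{\alpha-1}t_n$ is bounded, so Lemma \ref{lem:apriori} bounds $(u,q)$ in $\X$ on $[0,t_n]$, uniformly in $n$. Let $g_*>0$ be the leading coefficient of $g$. Then $u(t_n)\to u_0$ in $L^1$, and
\[
q(t_n)=v_0-\int_0^{t_n}\big(U'(u)+g(q+n\phi)\big)\d t\longrightarrow v_0-g_*\phi^{\alpha-1}\quad\text{in }L^1 .
\]
Since $\alpha-1$ is odd, we may rescale $\phi$ and conclude from (b) that $\phi^{\alpha-1}\in\mathcal S$. By polarization, $\mathcal S\cap\C$ contains every product of $\alpha-1$ of its elements. So it contains the products in Assumption \ref{as:h}(ii), and $\mathcal S=H^1_0\cap L^\alpha$.

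\emph{Step 2: changing the displacement.} Let $\phi\in\C$ and $t_0=\tau/2$. By Step 1 we may set the velocity equal to $\phi$. Then repeat the following $n$ times: run the unforced equation for a time $t_0/n$, and reset the velocity to $\phi$. Use Lemma \ref{lem:apriori} with the constant path $\zeta=\phi$. Each run multiplies $\tilde E$ by at most $e^{C/n}$. Each reset puts $q=0$ and so does not increase $\tilde E$. Hence the states are bounded in $\X$ uniformly in $n$, and $\|q\|_1\le C/n$ throughout. The final displacement therefore tends to $u_0+t_0\phi$ in $L^1$. By (b), (c) and Step 1,
\[
X\reach{t_0}(u_0+t_0\phi,0).
\]
Choosing $t_0\phi=-\Pi_ju_0$ and letting $j\to\infty$ gives $X\reach{t_0}0$.

\emph{Step 3: waiting at the origin.} Let $\f=(\epsilon-\varrho(\cdot,0))_+$. The origin is an equilibrium of the unforced equation, and $W$ is uniformly small on $[0,\tau]$ with positive probability. Hence $\inf_{s\le\tau}P_s\f(0)>0$. By \eqref{eq:feller}, there is a $\varrho$-ball around $0$ on which $P_s\f>0$ for all $s\le\tau$. Step 2 and the Markov property now give $P_\tau\f(X)>0$ for every $X$. Since $P_\tau\f$ is $\varrho$-continuous and $B$ is $\varrho$-compact, $\inf_BP_\tau\f>0$.
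\end{proof}

\subsection{Convergence to equilibrium}
The remaining argument is that of \cite[Theorem 4.8]{HMS}. We include it for completeness.

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
Let $d_1=\min(1,M\varrho)$, which is a continuous metric on $\X$. Let $\mathcal W(X,\hat X)$ be the minimum of $\E\,d_1$ over couplings of $P_\tau(X,\cdot)$ and $P_\tau(\hat X,\cdot)$. By Kantorovich duality \cite[Theorem 5.10]{Vil}, it equals the supremum of $P_\tau\f(X)-P_\tau\f(\hat X)$ over functions $\f$ that are $1$-Lipschitz for $d_1$. After adding a constant, such a function has $\|\f\|_\infty\le1$ and $[\f]\le M$. By Lemma \ref{lem:gradient}, we can fix $M$ so large that
\[
\mathcal W\le\tfrac{1+\rho}2\,d_1\qquad\text{whenever }d_1<1 .
\]
In particular, $\mathcal W\le d_1$ everywhere.

Write $\gamma=e^{-\tau}$, $s=V(X)+V(\hat X)$ and $s_0=4C_\theta/(1-\gamma)$, with $C_\theta$ from \eqref{eq:PV}. If $s\le s_0$, both points lie in a fixed ball. By Lemma \ref{lem:control}, two independent solutions then both land within $\varrho$-distance $1/(4M)$ of the origin with a probability that is bounded below. Hence there is $\rho_1<1$ such that $\mathcal W\le\rho_1d_1$ whenever $s\le s_0$.

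Choose $\delta>0$ with $\rho_1(1+2\delta C_\theta)<1$, and let $d_2=\sqrt{d_1(1+\delta s)}$. For an optimal coupling, the Cauchy--Schwarz inequality and \eqref{eq:PV} give
\[
(\E\,d_2)^2\le\mathcal W\,(1+\delta\gamma s+2\delta C_\theta).
\]
For $s\le s_0$, this is at most $\rho_1(1+2\delta C_\theta)\,d_2^2$. For $s\ge s_0$, it is at most
\[
d_1\Big(1+\delta\frac{1+\gamma}2s\Big)\le\frac{1+\delta s_0(1+\gamma)/2}{1+\delta s_0}\,d_2^2 .
\]
So $P_\tau$ multiplies Lipschitz constants with respect to $d_2$ by at most some $\rho_2<1$.

Let $\f$ be as in the theorem. Then $|\f(X)-\f(\hat X)|\lesssim d_1\le d_2$, whence
\[
|P_{n\tau}\f(X)-P_{n\tau}\f(\hat X)|\le C\rho_2^n\big(V(X)+V(\hat X)\big).
\]
Integrating against transition probabilities and using \eqref{eq:PV}, we obtain
\begin{equation}\label{eq:cauchy}
|P_t\f(X)-P_{t'}\f(\hat X)|\le Ce^{-ct}\big(V(X)+V(\hat X)\big),\qquad0\le t\le t' .
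\end{equation}
Thus all the laws $P_t(X,\cdot)$ converge, in the complete dual-Lipschitz metric over $\H$, to the same probability measure $\nu$. Letting $t'\to\infty$ in \eqref{eq:cauchy} gives the stated rate.

Since $Y\gtrsim\|X\|_\X^2$ and $\kappa\ge2/3$, the moment bound follows from \eqref{eq:PV} and the lower semicontinuity of $\|\cdot\|_\X$ on $\H$. In particular, $\nu(\X)=1$. For fixed $t'$, the bounded function $P_{t'}\f$ is $\H$-continuous on closed balls of $\X$. These balls are compact, and large ones carry almost all the mass of $P_t(X,\cdot)$, uniformly in $t$. So we may let $t\to\infty$ in $P_tP_{t'}\f=P_{t+t'}\f$, which shows that $\nu$ is invariant. If $\nu'$ is any invariant probability measure on $\X$, then $\int\f\,\d\nu'=\int P_t\f\,\d\nu'\to\int\f\,\d\nu$ by dominated convergence. Hence $\nu'=\nu$.
\end{proof}

\appendix

\section{Proof of the energy identity}\label{app:energy}

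\begin{proof}[Proof of Lemma \ref{lem:identity}]
Let $A_\epsilon=(1-e^{-\epsilon A})/\epsilon$. Since $A_\epsilon$ is bounded and commutes with $A$,
\[
\frac12\ddt\big(\la A_\epsilon u,Au\ra+\la A_\epsilon q,q\ra\big)=\la A_\epsilon\zeta,Au+g(v)\ra-\la A_\epsilon q,f(u)\ra-\la A_\epsilon v,g(v)\ra .
\]
Integrate in time and let $\epsilon\to0$. Every term except the last converges by the spectral theorem, and $\la A\zeta,g(v)\ra=\int g'(v)\nabla v\cdot\nabla\zeta$. It remains to prove that
\begin{equation}\label{eq:limit}
\la A_\epsilon v,g(v)\ra\to\int g'(v)|\nabla v|^2\qquad\text{in }L^1(0,T).
\end{equation}
Write $g=g_n+r_n$, where $g_n'=\min(g',n)$ and $g_n(0)=0$. Since $g_n(v)\in L^\infty_tH^1_0$, \eqref{eq:limit} holds for $g_n$.

The function $r_n$ is nondecreasing and vanishes on an interval $[-2m_n,2m_n]$ with $m_n\to\infty$. Let $\Phi_n(0)=0$ and $\Phi_n'=\sqrt{g'}\,\mathbf 1_{\{|s|>m_n\}}$. Then
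\[
0\le(r_n(s)-r_n(s'))(s-s')\le C(\Phi_n(s)-\Phi_n(s'))^2 .
\]
Indeed, if $M=\max(|s|,|s'|)>2m_n$, the middle expression is at most $C\la M\ra^{\alpha-2}|s-s'|^2$. On the other hand, at least a quarter of the segment $[s,s']$ lies in $\{|\cdot|\ge M/2\}$.

In terms of the Dirichlet heat kernel $p_\epsilon\ge0$,
\[
\la A_\epsilon\phi,\tilde\phi\ra=\frac1{2\epsilon}\iint p_\epsilon(x,y)(\phi(x)-\phi(y))(\tilde\phi(x)-\tilde\phi(y))+\frac1\epsilon\int(1-e^{-\epsilon A}1)\phi\tilde\phi ,
\]
and $e^{-\epsilon A}1\le1$. Hence
\[
0\le\la A_\epsilon v,r_n(v)\ra\le C\la A_\epsilon\Phi_n(v),\Phi_n(v)\ra\le C\int_{\{|v|>m_n\}}g'(v)|\nabla v|^2 .
\]
The right-hand side does not depend on $\epsilon$, and it tends to zero in $L^1(0,T)$ by \eqref{eq:class}. This proves \eqref{eq:limit}.
\end{proof}

\section{Wiener polynomials with rough coefficients}\label{app:brackets}

Let $\mathcal N$ be the space of $k\in L^1(0,\tau)$ such that, for some $\gamma>1/2$,
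\[
\int_0^{\tau-s}|k(t+s)-k(t)|\,\d t=O(s^\gamma)\qquad\text{as }s\to0 .
\]

\begin{lemma}\label{lem:wiener}
Let $\beta$ be a Brownian motion in $\R^m$. Almost every path has the following property. If $\mathcal P(t,y)$ is a polynomial in $y\in\R^m$ with coefficients in $\mathcal N$, and $\mathcal P(t,\beta(t))=0$ for almost every $t$, then all its coefficients vanish almost everywhere.
\end{lemma}

\begin{proof}
For fixed $t$, the Gaussian sequence $\eta_n(t)=2^{n/2}(\beta(t+2^{-n})-\beta(t))$ is stationary, and its correlations tend to zero. So it is ergodic, and almost surely every point of $\R^m$ is one of its cluster points. By Fubini's theorem, almost every path has this property for almost every $t$. Fix such a path.

For $k\in\mathcal N$, the series $\sum_n2^{n/2}|k(t+2^{-n})-k(t)|$ is integrable on compact subintervals of $(0,\tau)$. So its terms tend to zero for almost every $t$. For almost every $t$, along any subsequence on which $\eta_n(t)$ is bounded, we therefore have
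\[
0=2^{n/2}\big[\mathcal P(t+2^{-n},\beta(t+2^{-n}))-\mathcal P(t,\beta(t))\big]=\nabla_y\mathcal P(t,\beta(t))\cdot\eta_n(t)+o(1).
\]
Hence $\nabla_y\mathcal P(t,\beta(t))=0$ almost everywhere. By induction, all $y$-derivatives of $\mathcal P(t,\cdot)$ vanish at $\beta(t)$.
\end{proof}

\begin{lemma}\label{lem:time}
Let $\alpha\ge4$, let $(u,v)$ solve \eqref{eq:path} on $[0,\tau]$, and let $a_0=g'(v)$. Let $(\chi,\psi)\in L^\infty(0,\tau;\H)$ solve \eqref{eq:adjoint}, with $\sqrt{a_0}\psi\in L^2_{t,x}$. Then $k=\la q^j\phi,\psi\ra$ belongs to $\mathcal N$ for every $\phi\in\C$ and every integer $0\le j\le\alpha-2$.
\end{lemma}

\begin{proof}
Constants may depend here on $\phi$, $\zeta$ and the solutions. Note that $\sqrt{a_0}\asymp\la q\ra^{\alpha/2-1}$, and that the four functions
\[
\partial_tq,\qquad\sqrt{a_0}\,\nabla q,\qquad\la q\ra^{\alpha-1},\qquad\sqrt{a_0}\,\psi
\]
belong to $L^2_{t,x}$. For $M\ge1$, let $T(s)=(\max(-M,\min(s,M)))^j$ and $k_M=\la T(q)\phi,\psi\ra$. Then
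\[
\|k-k_M\|_{L^1}\lesssim\iint_{\{|q|>M\}}|q|^{\alpha-2}|\psi|\lesssim M^{-\alpha/2}\iint\la q\ra^{\alpha-1}\sqrt{a_0}|\psi|\lesssim M^{-\alpha/2}.
\]
The function $T(q)\phi$ is bounded and lies in $L^\infty_tH^1_0\cap H^1_tL^2$. Testing \eqref{eq:adjoint} with $e^{-\epsilon A}(T(q)\phi)$ and letting $\epsilon\to0$, we find
\[
k_M'=\la T'(q)\phi\,\partial_tq,\psi\ra-\la\nabla(T(q)\phi),\nabla\chi\ra+\la T(q)\phi,a_0\psi\ra .
\]
We have
\[
|T'(q)|\lesssim M^{\alpha/2-2}\sqrt{a_0},\qquad|T(q)|\lesssim M^{\alpha/2-2}\la q\ra^{\alpha/2}.
\]
So the Cauchy--Schwarz inequality gives $\|k_M'\|_{L^1}\lesssim M^{\alpha/2-2}$. Choosing $M=s^{-1/(\alpha-2)}$, we conclude that
\[
\int_0^{\tau-s}|k(t+s)-k(t)|\,\d t\lesssim sM^{\alpha/2-2}+M^{-\alpha/2}\lesssim s^{\frac{\alpha}{2(\alpha-2)}} .
\]
The exponent is larger than $1/2$.
\end{proof}

\end{document}
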